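\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\xb}{\overline{x}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rig}{\mathrm{rig}}

\newtheorem{mainthm}{Theorem}[section]
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
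\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\para}{\par\medskip\noindent
  \refstepcounter{subsubsection}\textbf{\thesubsubsection.}\ }

\title{A short proof of $\ell$-independence for the \'etale cohomology
of rigid spaces over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mieda proved that the alternating trace of a Weil group element of non-negative
degree on the compactly supported $\ell$-adic cohomology of a quasi-compact
separated rigid space is an integer independent of $\ell$, provided that the space
is smooth or the local field has characteristic $0$. We give a proof that needs
semistable reduction only for curves. It uses no alterations, no weight spectral
sequence, no correspondences and no theory of weights. The main observation is
that one explicit endomorphism of the projective line turns the trace on a stalk
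of nearby cycles into a trace on the cohomology of a projective scheme.
\end{abstract}

\section{Introduction}
Let $K$ be a non-archimedean local field, with ring of integers $\cO_K$ and residue
field $k=\F_q$ of characteristic $p$. Fix an algebraic closure $\Kb$ and write
$G_K=\Aut(\Kb/K)$ for the absolute Galois group. The Weil group $W_K$ consists of
those $\sigma\in G_K$ which act on $\kb$ as an integral power $\Fr_q^{n(\sigma)}$ of
the geometric Frobenius, and $W_K^+$ is the subset where $n(\sigma)\ge 0$.
The letters $\ell$ and $\ell'$ always denote primes different from $p$.
The purpose of this paper is to give a simple proof of the following theorem of
Mieda \cite{Mieda}.

\begin{mainthm}[Theorems \ref{thm:smooth} and \ref{thm:general}]\label{thm:main}
Let $\X$ be a quasi-compact separated rigid space over $K$, and suppose that $\X$ is
smooth or that $K$ has characteristic $0$. For each $\sigma\in W_K^+$, the sum
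\[
 \sum_{i=0}^{2\dim\X}(-1)^i\Tr\bigl(\sigma;H^i_c(\X_{\Kb},\Q_\ell)\bigr)
\]
belongs to $\Z$ and does not depend on $\ell$.
\end{mainthm}

The substance of the theorem is the corresponding statement for the nearby cycle
cohomology of a non-proper $\cO_K$-scheme. Mieda obtains it from de Jong's
alterations. An alteration produces a correspondence, which he lets act on a weight
spectral sequence; he then applies Fujiwara's trace formula, and takes integrality
from \cite{Mieda-Weil}. A second route is provided by Zheng's theorem that nearby
cycles preserve compatible systems (\cite[\S4]{Zheng}; see also \cite{Guignard}).
It rests on Gabber's refinement of de Jong's equivariant alterations and on a
formalism of equivariant sheaves. The earlier theorem of Ochiai for schemes over $K$
(\cite[Theorem 2.4]{Ochiai}) was also proved by alterations and the weight spectral
sequence. An analogue of Theorem \ref{thm:main} for cohomology without supports over
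$p$-adic fields appears in \cite[Theorem 3.1]{Wu}.

Our starting point is that the statement on nearby cycles follows from Ochiai's
theorem in a few lines. The rational function
\[
 h(t)=\frac{t^q-t}{1+t(t^q-t)}
\]
has a simple zero at every point of $\PP^1(k)$. Pulling back along $h$ in each
coordinate, we can therefore turn a neighborhood of a given $k$-point into a
projective $\cO_K$-scheme \emph{all} of whose $k$-points look like the given one.
Grothendieck's trace formula then expresses the local trace as a global one.
Ochiai's theorem, in turn, concerns only direct images with compact support. It can
thus be proved one coordinate at a time, and this involves nothing beyond curves.

The paper is arranged as follows. Section \ref{sec:traces} recalls the trace formula
and proves two elementary lemmas. In \S\ref{sec:schemes} we prove Ochiai's theorem
from the stable reduction theorem for curves; a reader willing to quote
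\cite{Ochiai} may skip this section. The argument with $h$ is in
\S\ref{sec:nearby}. In \S\ref{sec:rigid} we pass to rigid spaces, by means of Elkik's
algebraization theorem and Huber's foundational results. No result on
$\ell$-independence is assumed anywhere.

The theorems below are known, and so are several of the techniques. Isolating a local
term by an auxiliary global construction goes back to Deligne
(\cite[Th\'eor\`eme 9.8]{Deligne}) and Gabber (\cite{Fujiwara}), although we have not
seen Proposition \ref{prop:global} elsewhere. The notion of compatibility in
\S\ref{sec:schemes} is an integer-valued form of that in \cite{Fujiwara} and
\cite{Zheng}. The twisting in (\ref{para:twist}) is the device of Deligne and Lusztig
\cite[\S3]{DL}, which Zheng uses for the same purpose. Fibrations into curves and
locally unipotent sheaves on nodal curves are used for related questions in
\cite{Vidal} and \cite{Orgogozo}. Section \ref{sec:rigid} is a shortened form of the
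reduction in the last section of \cite{Mieda}.

\bigbreak
\noindent\textbf{Notation}\ \,
On a graded vector space or a complex, $\Tr$ means the alternating trace. We write
$\pi$ for a uniformizer of $K$, $K_d$ for the unramified extension of degree $d$, and
$K^{\ur}$ for the union of the $K_d$. Finite extensions of $K$ are taken inside $\Kb$
and may be inseparable.

If $\sigma\in W_K$ fixes a finite extension $L$ pointwise, then $\sigma\in W_L$, and
base change to $L$ affects neither geometric cohomology, nor nearby cycles, nor the
action of $\sigma$ on them. When $n(\sigma)>0$, we can thus arrange $n(\sigma)=1$ by
passing to $K_{n(\sigma)}$. When $n(\sigma)=1$, every such $L$ has residue field $k$,
so that $n(\sigma)=1$ over $L$ as well.

\section{Complements on traces}\label{sec:traces}
\subsection{The trace formula for nearby cycles}
\para
Let $X$ be a separated $\cO_K$-scheme of finite type and $\cF$ a constructible
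$\Q_\ell$-sheaf on $X_K$. The nearby cycles $R^i\psi\cF$ are constructible sheaves on
$X_{\kb}$, almost all zero, with a continuous action of $G_K$ lifting the action on
$X_{\kb}$ (\cite[XIII]{SGA7}, \cite[Finitude, Th\'eor\`eme 3.2]{SGA4h}). If $X$ is
proper, then $H^*(X_{\kb},R\psi\cF)=H^*(X_{\Kb},\cF)$. For $x\in X(k)$, with
henselian local ring $\cO^h_{X,x}$, we have $G_K$-equivariantly
\begin{equation}\label{eq:stalk}
 (R\psi\cF)_{\xb}=R\Gamma\bigl(\Spec(\cO^h_{X,x}\otimes_{\cO_K}\Kb),\cF\bigr).
\end{equation}
As usual, the right side is defined from finite coefficients by passage to the limit.

\begin{lem}\label{lem:trace}
If $n(\sigma)=1$, then
\[
 \Tr\bigl(\sigma;H^*_c(X_{\kb},R\psi\cF)\bigr)
 =\sum_{x\in X(k)}\Tr\bigl(\sigma;(R\psi\cF)_{\xb}\bigr).
\]
\end{lem}

\begin{proof}
The closed subgroup of $G_K$ generated by $\sigma$ maps isomorphically onto
$G_k\cong\widehat{\Z}$. Its action descends each $R^i\psi\cF$ to a sheaf on $X_k$, in
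such a way that $\sigma$ becomes the geometric Frobenius. Apply Grothendieck's trace
formula (\cite[Rapport, Th\'eor\`eme 3.2]{SGA4h}) to these sheaves and take the
alternating sum.
\end{proof}

\subsection{Two lemmas on power sums}
Both lemmas are standard; for the first, compare \cite[Lemma 2.8]{Kleiman}.

\begin{lem}\label{lem:denominator}
Let $u$ be an automorphism of a finite-dimensional graded $\Q_\ell$-vector space $H$.
If there is an integer $N\ge1$ with $N\Tr(u^m;H)\in\Z$ for all $m\ge1$, then
$\Tr(u;H)\in\Z$.
\end{lem}

\begin{proof}
Write $s_m=\Tr(u^m;H)=\sum_{i=1}^rc_ia_i^m$, with distinct
$a_i\in\overline{\Q}_\ell^{\times}$ and non-zero integers $c_i$. Inverting a
Vandermonde matrix expresses $a_i^m$ as a linear combination of
$s_m,\ldots,s_{m+r-1}$ with coefficients independent of $m$. Hence all powers of
$a_i$ lie in a finitely generated $\Z$-module, and $a_i$ is an algebraic integer.
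So is the rational number $s_1$.
\end{proof}

\begin{lem}\label{lem:inertia}
For each $\ell$, let $H_\ell$ be a finite-dimensional graded continuous
$\Q_\ell$-representation of $G_K$. If $\Tr(\sigma;H_\ell)$ is an integer independent
of $\ell$ whenever $n(\sigma)>0$, then the same holds when $n(\sigma)=0$.
\end{lem}

\begin{proof}
Let $n(\sigma)=0$ and choose $\phi\in W_K$ with $n(\phi)=1$. The series
\[
 \sum_{m\ge1}\Tr(\sigma\phi^m;H_\ell)\,z^m
 =\Tr\bigl(\sigma\phi z(1-\phi z)^{-1};H_\ell\bigr)
\]
lies in $\Z[[z]]$ and is independent of $\ell$. It is a rational function over
$\Q_\ell$, hence over $\Q$, and its value at $z=\infty$ is $-\Tr(\sigma;H_\ell)$.
This trace is therefore rational and independent of $\ell$. It is an integer because
the eigenvalues of $\sigma$ are roots of unity, by Grothendieck's monodromy theorem
(\cite[Appendix]{ST}).
\end{proof}

\section{$\boldsymbol{\ell}$-independence for schemes over local fields}
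\label{sec:schemes}
\subsection{Reduction to the affine line}

\begin{thm}[Ochiai]\label{thm:schemes}
Let $Y$ be a separated $K$-scheme of finite type. For $\sigma\in W_K^+$, the number
$\Tr(\sigma;H^*_c(Y_{\Kb},\Q_\ell))$ is an integer independent of $\ell$.
\end{thm}

\begin{defn}
Complexes $\cF\in D^b_c(Y,\Q_\ell)$ and $\cF'\in D^b_c(Y,\Q_{\ell'})$ are
\emph{compatible} if $\Tr(\tau;\cF_y)$ and $\Tr(\tau;\cF'_y)$ are the same integer for
every $\tau\in W_K$ with $n(\tau)>0$ and every $y\in Y(\Kb)$ fixed by $\tau$.
This property is preserved by pull-back and by finite extension of $K$.
\end{defn}

\begin{prop}\label{prop:line}
Let $\cF$ and $\cF'$ be compatible complexes on $\A^1_K$, and let $n(\sigma)>0$. Then
$\Tr(\sigma;H^*_c(\A^1_{\Kb},\cF))$ and $\Tr(\sigma;H^*_c(\A^1_{\Kb},\cF'))$ are the
same integer.
\end{prop}

\para
Let us deduce the theorem from the proposition. The trace is additive for a
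decomposition into an open subscheme and its complement, so we may assume that there
is a closed immersion $i\colon Y\to\A^r_K$. The sheaves $i_*\Q_\ell$ and
$i_*\Q_{\ell'}$ are compatible.

Let $f\colon\A^r_K\to\A^{r-1}_K$ be a coordinate projection. A point
$y\in\A^{r-1}(\Kb)$ fixed by $\tau$ is defined over a finite extension $L$ fixed by
$\tau$, and the fiber over it is $\A^1_L$. By proper base change and the proposition
over $L$, the functor $Rf_!$ preserves compatibility. After $r$ projections we obtain
the theorem for $n(\sigma)>0$, and Lemma \ref{lem:inertia} gives the rest.
It remains to prove Proposition \ref{prop:line}.

\subsection{Semistable curves}
\para
Let $V$ be a smooth curve over $K$, not necessarily connected. A \emph{semistable
model} of $V$ is a pair $(C,D)$ with $V=C_K\setminus D_K$, where
\begin{itemize}
 \item $C$ is a regular flat projective $\cO_K$-curve whose generic fiber is smooth
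       and whose geometric special fiber is reduced with at most nodes;
 \item $D\subset C$ is a closed subscheme, \'etale over $\cO_K$ and contained in the
       smooth locus.
\end{itemize}
Call a lisse $\Q_\ell$-sheaf on $V$ \emph{small} if it has a $\Z_\ell$-lattice whose
reduction modulo $\ell^2$ is constant on $V_{K^{\ur}}$.

\begin{lem}\label{lem:semistable}
Let $(C,D)$ be a semistable model of $V$, and let $n(\sigma)=1$. To each $x\in C(k)$
one can attach an integer $m_x$, an element $\tau_x\in W_K$ with $n(\tau_x)=1$, and a
point $y_x\in V(\Kb)$ fixed by $\tau_x$, such that
\[
 \Tr\bigl(\sigma;H^*_c(V_{\Kb},\cF)\bigr)=\sum_{x\in C(k)}m_x\Tr(\tau_x;\cF_{y_x})
\]
for every $\ell$ and every small $\Q_\ell$-sheaf $\cF$ on $V$.
\end{lem}

\begin{proof}
Let $j\colon V\to C_K$ be the inclusion. By Lemma \ref{lem:trace}, the left side is
the sum over $x\in C(k)$ of $\Tr(\sigma;(R\psi j_!\cF)_{\xb})$. Fix $x$, and put
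$R=\cO^h_{C,x}$ and $T=\Spec R\times_CV$. The scheme $T_{K^{\ur}}$ is the complement
of the normal crossing divisor $C_k\cup D$ in the strict localization of $C$ at $x$.
It is connected, so there is an exact sequence
\[
 1\longrightarrow J\longrightarrow\pi_1(T)\longrightarrow G_k\longrightarrow1,
 \qquad J=\pi_1(T_{K^{\ur}}).
\]
Let $\rho$ be the representation of $\pi_1(T)$ given by $\cF$, and $E$ its
semisimplification.

We first show that $J$ acts trivially on $E$. Since $\cF$ is small, $\rho(J)$ consists
of matrices congruent to $1$ modulo $\ell^2$, and so is a pro-$\ell$ group. By
Abhyankar's lemma (\cite[XIII, Corollaire 5.3]{SGA1}), the maximal pro-$\ell$ quotient
of $J$ is $\Z_\ell(1)^b$, where $b\le2$ is the number of branches of the divisor.
A lift of $\Fr_q^{-2}$ preserves each branch, so it acts on this quotient by $q^2$.
Thus $\rho(\gamma)$ is conjugate to $\rho(\gamma)^{q^2}$ for $\gamma\in J$, and its
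eigenvalues are roots of unity. Being congruent to $1$ modulo $\ell^2$, they equal
$1$. Hence $\rho(J)$ is commutative and unipotent, and has a non-zero fixed vector in
each irreducible constituent of $E$. As $J$ is normal, it fixes the whole constituent.

So $E$ is a representation of $G_k$. By \eqref{eq:stalk}, the stalk
$(R\psi j_!\cF)_{\xb}$ is defined in terms of $\rho$ alone, and short exact sequences
of representations of $\pi_1(T)$ give long exact sequences. (Passage to the limit is
exact here: a finite locally constant sheaf on $T$ is already defined over an \'etale
neighborhood of $x$, so the groups with finite coefficients are finite.)
Representations of $G_k$ become constant over $\Kb$ and come out of
\eqref{eq:stalk} as tensor factors. Therefore
\[
 \Tr\bigl(\sigma;(R\psi j_!\cF)_{\xb}\bigr)=m_x\Tr(\Fr_q;E),\qquad
 m_x=\Tr\bigl(\sigma;(R\psi j_!\Q_\ell)_{\xb}\bigr).
\]
Smooth morphisms are locally acyclic. Applying this to $C$ and $D$, we get $m_x=1$ at
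a smooth point outside $D$, and $m_x=1-1=0$ at a point of $D$. At a node, the only
non-zero stalks are $R^0\psi\Q_\ell=\Q_\ell$ and
$R^1\psi\Q_\ell=\Q_\ell(-1)\otimes\varepsilon$, where $\varepsilon$ is the sign
character of $G_k$ acting on the two branches (\cite[XV, \S2.2]{SGA7}). There
$m_x=1-\varepsilon(\Fr_q)q$. In all cases $m_x$ is an integer independent of $\ell$.

Finally, let $u,v$ be regular parameters of the completion $\widehat{R}$. The elements
$u-v^e$ for $e\ge1$ are pairwise non-associate primes, so one of them does not divide
the local equation of $C_k\cup D$. The quotient of $\widehat{R}$ by this prime is a
complete discrete valuation ring with residue field $k$ in which $\pi\ne0$. It is thus
the ring of integers of a finite extension $L/K$ with residue field $k$, and it
defines a point of $T(L)$. Let $y_x$ be the image of this point in $V$, and let
$\tau_x\in W_L$ be any lift of $\Fr_q$. These choices do not involve $\cF$, and
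$\Tr(\tau_x;\cF_{y_x})=\Tr(\Fr_q;E)$.
\end{proof}

\subsection{Reduction to the semistable case}

\begin{lem}\label{lem:model}
Let $V$ be a smooth curve over $K$ such that every connected component of $V_{\Kb}$
has at least three points at infinity, and let $n(\sigma)=1$. Then $V_L$ has a
semistable model for some finite extension $L/K$ fixed by $\sigma$.
\end{lem}

\begin{proof}
We use the stable reduction theorem for pointed curves (\cite{DM},
\cite[Theorem 2.7]{Knudsen}): a smooth projective geometrically connected curve with
at least three marked points extends, after a finite extension of the field, to a
stable pointed curve over the ring of integers, and this model is unique up to unique
isomorphism. For every sufficiently large finite normal extension $M/K$, we therefore
have $V_M=C'_M\setminus D'_M$, where $(C',D')$ is a disjoint union of stable pointed
curves over $\cO_M$ with smooth generic fibers.

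Let $d$ be the order of $\sigma$ on $M$. Replacing $M$ by $MK_d$ does not change this
order, and ensures that $\sigma$ has order $d$ on the residue field too. Then $M$ is
an unramified Galois extension of $L=M^\sigma$. By uniqueness, the action of
$\Gal(M/L)$ on $V_M$ extends to $(C',D')$. As $\cO_M/\cO_L$ is \'etale and $C'$ is
projective, the pair descends to $\cO_L$. The descended pair has all the required
properties except possibly regularity at the nodes. Repeatedly blowing up the
non-regular points replaces them by reduced chains of projective lines and gives a
semistable model (\cite[\S10.3]{Liu}).
\end{proof}

\para\label{para:twist}
\emph{Proof of Proposition \ref{prop:line}.}
Choose a dense open $U\subset\A^1_K\setminus\{0,1\}$ on which all cohomology sheaves
of $\cF$ and $\cF'$ are lisse. The complement of $U$ contributes the sum of the traces
at its $\sigma$-fixed geometric points, which is the same integer for $\cF$ and
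$\cF'$. So it suffices to treat $U$. Choose lattices in the cohomology sheaves, and a
finite \'etale Galois covering $V\to U$, with group $G$, on which these lattices
become constant modulo $\ell^2$ and $\ell'^2$ respectively. We claim that
\begin{equation}\label{eq:claim}
 \Tr\bigl(\sigma;H^*_c(U_{\Kb},\cF)\bigr)=\Tr\bigl(\sigma;H^*_c(U_{\Kb},\cF')\bigr)
 \in\frac1{\#G}\Z\qquad\text{whenever }n(\sigma)>0.
\end{equation}
Since $G$ does not depend on $\sigma$, the proposition follows from
\eqref{eq:claim} for the powers of $\sigma$ and Lemma \ref{lem:denominator}.

To prove \eqref{eq:claim} we may assume $n(\sigma)=1$; after the base change, $V$ is
still a $G$-torsor over $U$. Put $d=\#G$. For $g\in G$, let $V^g\to U$ be the quotient
of $V\otimes_KK_d$ by the cyclic group generated by $g\otimes\sigma$. This is a finite
\'etale covering which becomes isomorphic to $V$ over $K_d$, and under this
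isomorphism $\sigma$ acts on its cohomology as $g^*\circ\sigma$. Since
$H^*_c(U_{\Kb},\cF)=H^*_c(V_{\Kb},\cF)^G$, we have
\[
 \Tr\bigl(\sigma;H^*_c(U_{\Kb},\cF)\bigr)
 =\frac1{\#G}\sum_{g\in G}\Tr\bigl(\sigma;H^*_c(V^g_{\Kb},\cF)\bigr),
\]
and likewise for $\cF'$.

Fix $g$. Each component of $V^g_{\Kb}$ has points at infinity above $0$, $1$ and
$\infty$. By Lemma \ref{lem:model}, $V^g$ has a semistable model over a finite
extension fixed by $\sigma$. The cohomology sheaves of $\cF$ and $\cF'$ are small on
$V^g$, and remain so over this extension. Apply Lemma \ref{lem:semistable} to each of
them. The terms indexed by $g$ become $\sum_xm_x\Tr(\tau_x;\cF_{y_x})$ and
$\sum_xm_x\Tr(\tau_x;\cF'_{y_x})$, and these are the same integer by compatibility.
This proves \eqref{eq:claim}.\qed

\section{$\boldsymbol{\ell}$-independence of nearby cycle cohomology}
\label{sec:nearby}
\subsection{Local traces as global traces}

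\begin{thm}\label{thm:nearby}
Let $X$ be a separated $\cO_K$-scheme of finite type. For $\sigma\in W_K^+$, the
number $\Tr(\sigma;H^*_c(X_{\kb},R\psi\Q_\ell))$ is an integer independent of $\ell$.
\end{thm}

The next proposition reduces this to Theorem \ref{thm:schemes}.

\begin{prop}\label{prop:global}
Let $X$ be a closed subscheme of $\A^r_{\cO_K}$ and $x\in X(k)$. There is a projective
$\cO_K$-scheme $Y$ such that
\[
 \Tr\bigl(\sigma;H^*(Y_{\Kb},\Q_\ell)\bigr)
 =(q+1)^r\,\Tr\bigl(\sigma;(R\psi\Q_\ell)_{\xb}\bigr)
\]
for every $\ell$ and every $\sigma\in W_K$ with $n(\sigma)=1$.
\end{prop}

\begin{proof}
After a translation, $x$ is the origin of the special fiber. Let $\overline{X}$ be the
scheme-theoretic closure of $X$ in $P=(\PP^1_{\cO_K})^r$. Consider the forms
\[
 a(t,u)=t^qu-tu^q,\qquad b(t,u)=t^{q+1}-t^2u^{q-1}+u^{q+1}.
\]
They have no common zero in $\PP^1$ over any field, because $b(t,1)=1+t\,a(t,1)$ and
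$b(1,0)=1$. So $h=[a:b]$ is a finite flat endomorphism of $\PP^1_{\cO_K}$. Its fiber
over the origin of $\PP^1_k$ is the subscheme $a=0$, which consists of all the $q+1$
points of $\PP^1(k)$, each with multiplicity one. Consequently
$h\times\cdots\times h\colon P\to P$ sends every point of $P(k)$ to $x$, and is
\'etale at each of them.

Let $Y\subset P$ be the inverse image of $\overline{X}$ under this map. Then
$Y(k)=P(k)$ has $(q+1)^r$ elements, and $\cO^h_{Y,y}\cong\cO^h_{X,x}$ as
$\cO_K$-algebras for each $y\in Y(k)$. By \eqref{eq:stalk}, the stalk of nearby cycles
at each $y$ is isomorphic to that at $x$. Now apply Lemma \ref{lem:trace} to the
proper scheme $Y$.
\end{proof}

\para
\emph{Proof of Theorem \ref{thm:nearby}.}
By Lemma \ref{lem:inertia} we may assume $n(\sigma)>0$, and then $n(\sigma)=1$. By
Lemma \ref{lem:trace} it suffices to treat the trace on $(R\psi\Q_\ell)_{\xb}$ for
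$x\in X(k)$, and for this we may take $X$ affine. Proposition \ref{prop:global} and
Theorem \ref{thm:schemes} show that this trace is an element of $(q+1)^{-r}\Z$
independent of $\ell$. In particular its denominator is prime to $p$. It also lies in
$\Z_\ell$ for every $\ell\ne p$, since the compact group $G_K$ preserves a lattice in
each $(R^i\psi\Q_\ell)_{\xb}$. Hence it is an integer.\qed

\begin{rem}
As an illustration, let $x$ be the node of $t_1t_2=\pi$. Then $Y_k$ is the union of
the $2(q+1)$ horizontal and vertical $k$-rational lines in $\PP^1\times\PP^1$, and
$Y_K$ is a curve of genus $q^2$ with split totally degenerate reduction. The trace on
its cohomology is $(1+q)(1-q^2)=(q+1)^2(1-q)$, in agreement with the local term $1-q$.
\end{rem}

\section{$\boldsymbol{\ell}$-independence for rigid spaces}\label{sec:rigid}
Rigid spaces are regarded as adic spaces, and $\X_{\Kb}$ is the base change to the
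completion of $\Kb$. For an $\cO_K$-scheme $X$ of finite type, $(X^\wedge)^{\rig}$ is
the generic fiber of its $\pi$-adic completion.

For $\X$ as in Theorem \ref{thm:main}, the groups $H^i_c(\X_{\Kb},\Z/\ell^m)$ are
finite and vanish for $i>2\dim\X$, and their inverse limit over $m$ is the finitely
generated $\Z_\ell$-module $H^i_c(\X_{\Kb},\Z_\ell)$
(\cite[Propositions 5.5.8, 6.1.1, 6.2.1]{Huber-book},
\cite[Corollary 2.3]{Huber-finite}, \cite[Theorem 3.1]{Huber-comparison}). Long exact
sequences among such groups therefore pass to $\Q_\ell$-coefficients.

\subsection{Smooth case}

\begin{lem}\label{lem:affinoid}
Let $\X$ be as in Theorem \ref{thm:main}. If the conclusion of that theorem holds for
all affinoid open subspaces of $\X$, then it holds for $\X$.
\end{lem}

\begin{proof}
We prove it for unions of $s$ affinoid open subspaces, by induction on $s$. Write such
a union as $\X_1\cup\X_2$, with $\X_1$ affinoid and $\X_2$ a union of $s-1$ affinoids.
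Since $\X$ is separated, $\X_1\cap\X_2$ is a union of $s-1$ affinoids too. By the
Mayer--Vietoris sequence with compact supports, the trace for $\X_1\cup\X_2$ is the
sum of those for $\X_1$ and $\X_2$, minus that for $\X_1\cap\X_2$.
\end{proof}

\begin{thm}\label{thm:smooth}
Theorem \ref{thm:main} holds when $\X$ is smooth over $K$.
\end{thm}

\begin{proof}
We may assume that $\X$ is affinoid. By Elkik's theorem
(\cite[Th\'eor\`eme 7]{Elkik}), a smooth affinoid is isomorphic to $(X^\wedge)^{\rig}$
for some affine $\cO_K$-scheme $X$ of finite type. Huber's comparison theorem
(\cite[Theorem 5.7.6]{Huber-book}) gives a $G_K$-equivariant isomorphism
\[
 H^i_c\bigl((X^\wedge)^{\rig}_{\Kb},\Q_\ell\bigr)\cong H^i_c(X_{\kb},R\psi\Q_\ell).
\]
The assertion is now Theorem \ref{thm:nearby}.
\end{proof}

\subsection{General case}
\para\label{para:tube}
Suppose that $K$ has characteristic $0$. As in \cite{Mieda}, singular spaces are
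reached through the following result of Huber (\cite[Corollary 2.7]{Huber-finite}),
which we need only for the closed unit polydisc $\sB$. Let $f_1,\ldots,f_s$ be
analytic functions on $\sB$, let $\sU$ be the complement of their common zero locus,
and put
\[
 \sU_e=\bigcup_{j=1}^s\bigl\{\,|f_j|\ge|\pi^e|\,\bigr\}\subset\sU.
\]
Then, for given $\ell$ and all sufficiently large $e$, the maps
$H^i_c(\sU_{e,\Kb},\Z/\ell)\to H^i_c(\sU_{\Kb},\Z/\ell)$ are bijective for all $i$.
By the five lemma, the same $e$ works for all the coefficients $\Z/\ell^m$.

\begin{thm}\label{thm:general}
Theorem \ref{thm:main} holds when $K$ has characteristic $0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:affinoid} we may assume that $\X$ is affinoid, hence the zero locus
of functions $f_1,\ldots,f_s$ on a polydisc $\sB$. Given $\ell$ and $\ell'$, choose
$e$ as in (\ref{para:tube}), large enough for both. In the long exact sequence for
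$\sB=\sU\sqcup\X$ with coefficients $\Z/\ell^m$, we may then replace $\sU$ by the
quasi-compact space $\sU_e$. Passing to the limit, we obtain
\[
 \Tr\bigl(\sigma;H^*_c(\X_{\Kb},\Q_\ell)\bigr)
 =\Tr\bigl(\sigma;H^*_c(\sB_{\Kb},\Q_\ell)\bigr)
 -\Tr\bigl(\sigma;H^*_c(\sU_{e,\Kb},\Q_\ell)\bigr),
\]
and the same formula for $\ell'$. Both $\sB$ and $\sU_e$ are smooth, quasi-compact and
separated. By Theorem \ref{thm:smooth}, the right side is the same integer for $\ell$
and $\ell'$.
\end{proof}

\end{document}
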